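\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xcolor}
\usepackage{mdframed}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\nxt}{\operatorname{next}}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\paragraph}[1]{\par\vspace{0.15cm}\noindent{\bf #1}}

\title{A Short Proof for Graph Spanners in the Congested Clique}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $t$-spanner of a graph is a subgraph in which no distance grows by more than a factor $t$. Parter and Yogev (DISC 2018) proved that in the congested clique, a $(2k-1)$-spanner of an unweighted $n$-vertex graph with $\widetilde{O}(n^{1+1/k})$ edges can be found in $O(\log k)$ rounds with randomness, and in $O(\log k+(\log\log n)^3)$ rounds without it.

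This note gives short, self-contained proofs of the following.
\begin{itemize}
\item A $(2k-1)$-spanner with $O(n^{1+1/k}\log^2 n)$ edges can be found deterministically in $O(\log k)$ rounds. This implies both theorems above.
\item An $O(k)$-spanner with $O(k\cdot n^{1+1/k})$ edges can be found deterministically in $O(\log k)$ rounds. This is their third theorem.
\end{itemize}
The proofs use no routing theorem, no pseudorandom generator from the literature, and no simulation of another spanner algorithm.
\end{abstract}

\section{Introduction \& Related Work}

Spanners were defined by Peleg and Sch\"affer \cite{PS89}. Every $n$-vertex graph has a $(2k-1)$-spanner with $O(n^{1+1/k})$ edges, and a basic distributed question is how many rounds it takes to find one of about this size. We study it in the \emph{congested clique} \cite{LPPP03}. Initially each vertex knows its own edges. In one round it may send a separate $O(\log n)$-bit message to every other vertex, and only rounds are counted. At the end it must know which of its edges are in the spanner.

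\paragraph{The theorems of Parter and Yogev.}
Parter and Yogev \cite{PY18} obtained the three bounds listed in Table~\ref{tab:results}. Their proof sets aside the high-degree vertices and collects neighborhoods in the rest of the graph, using a restricted form of doubling together with Lenzen's routing theorem \cite{Len13}. It then splits the graph in two. On the sparse part it simulates a modified version of the algorithm of Derbel et al.\ \cite{DGPV08}. On the dense part it builds two successive clusterings from hitting sets, which are derandomized with the generator of Gopalan et al.\ \cite{GMRTV12} for read-once DNFs. The values $k\le 5$ require another algorithm.

\paragraph{Later work.}
Constant-round randomized algorithms were found by Dory et al.\ \cite{DFKL21} for stretch $O(k)$, and by Chechik and Zhang \cite{CZ22} for stretch $2k-1$. Cho et al.\ \cite{CDMV26} gave a constant-round deterministic algorithm for stretch $O(k)$. These results improve the first and third bounds of \cite{PY18}, but they do not give stretch $2k-1$ deterministically.

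The hitting-set step has also been sped up. It takes $O(\log\log n)$ rounds with a newer generator \cite{CDMV26}, and Dory and Parter \cite{DP20} remark that such steps take $O(1)$ rounds when local computation is unbounded. Substituting either method into \cite{PY18} leaves the rest of that proof in place. The aim of this note is to shorten the whole argument.

\subsection*{The Results and the Proof in Brief}

All graphs are undirected and unweighted, and $k\ge 2$ is an integer. (For $k=1$, output the graph itself.)

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!25]
\begin{theorem}\label{thm:main}
In the congested clique, a $(2k-1)$-spanner with $O(n^{1+1/k}\log^2 n)$ edges can be computed deterministically in $2\log_2 k+O(1)$ rounds.
\end{theorem}
\end{mdframed}

This contains Theorems 1 and 2 of \cite{PY18}. One further call to the same algorithm gives their Theorem 3.

\begin{mdframed}[hidealllines=true,backgroundcolor=gray!25]
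\begin{theorem}\label{thm:second}
In the congested clique, an $O(k)$-spanner with $O(k\cdot n^{1+1/k})$ edges can be computed deterministically in $O(\log k)$ rounds.
\end{theorem}
\end{mdframed}

\begin{table}[ht]
\centering
\small
\begin{tabular}{|l|c|c|c|c|}
\hline
 & \textbf{Stretch} & \textbf{Edges} & \textbf{Rounds} & \textbf{Type}\\
\hline
\cite[Thm.~1]{PY18} & $2k-1$ & $\widetilde O(kn^{1+1/k})$ & $O(\log k)$ & Randomized\\
\cite{CZ22} & $2k-1$ & $O(n^{1+1/k})$ & $O(1)$ & Randomized\\
\hline
\cite[Thm.~2]{PY18} & $2k-1$ & $\widetilde O(kn^{1+1/k})$ & $O(\log k+(\log\log n)^3)$ & Deterministic\\
Theorem~\ref{thm:main} & $2k-1$ & $O(n^{1+1/k}\log^2 n)$ & $O(\log k)$ & Deterministic\\
\hline
\cite[Thm.~3]{PY18}, Theorem~\ref{thm:second} & $O(k)$ & $O(kn^{1+1/k})$ & $O(\log k)$ & Deterministic\\
\cite{CDMV26} & $O(k)$ & $O(n^{1+1/k})$ & $O(1)$ & Deterministic\\
\hline
\end{tabular}
\caption{Spanners of unweighted graphs in the congested clique.}\label{tab:results}
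\end{table}

\paragraph{The Thorup--Zwick spanner.}
Thorup and Zwick \cite{TZ05} give each vertex a random level. A vertex $v$ keeps a shortest path to $x$ unless some vertex of higher level than $x$ is nearer to $v$. The vertices to which $v$ keeps paths form its \emph{bunch}.

\paragraph{The approach.}
We apply this rule with only $\lfloor k/2\rfloor$ levels above level $0$, and each vertex looks only at a list of its $\sqrt n$ nearest vertices. The truncation is harmless provided every full list contains a top-level vertex: anything that falls off such a list would have been excluded from the bunch anyway. So the same rule serves in sparse and dense regions, and the graph need not be split. An edge that the rule fails to span has both endpoints close to high-level vertices. There are few of these, so we can afford one more edge for each pair of them.

The lists do not depend on the levels, so all levels can be derandomized at once. There are fewer than $2^n$ possible lists. By a union bound, some fixed table of $n^2$ level assignments is good on average for every list, and the vertices choose an entry of this table in four rounds. The table is found by a local exhaustive search, which the model allows. Appendix~\ref{app:poly}, which the two theorems do not rely on, shows that polynomial local computation also suffices.

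\paragraph{Sources of the ideas.}
The plan of collecting about $\sqrt n$ nearest vertices and stopping at radius $k/2$ is from \cite{PY18}. Joining pairs of clusters at that radius goes back to Baswana and Sen \cite{BS07}. The analysis of bunches follows \cite{TZ05}. Bunches have been read off nearest-vertex lists before, for hopsets \cite{CDKL19} and emulators \cite{DP20}. Section~\ref{sec:lists} is the truncated squaring of \cite{CDKL19}, with the work divided among helpers in the spirit of \cite{DLP12,BCCDL24}. The table comes from Newman's argument \cite{New91}; see \cite{HN21} for an earlier distributed use. The selection of an entry follows \cite{CPS17,PY18}. The contribution of this note is to combine these ideas so that the other components of the original proof are not needed.

\paragraph{Notation.}
The input is $G=(V,E)$. After one round of exchanging identifiers we may take $V=\{1,\dots,n\}$. We assume $n\ge 100$, since otherwise we can output $G$. Distances in $G$ are denoted by $d$, and distances in a subgraph $H$ by $d_H$. To show that $H$ is a $t$-spanner it is enough to check that $d_H(u,v)\le t$ for every edge $\{u,v\}\in E$. Throughout,
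\[
q=\lfloor\sqrt n\rfloor,\qquad \sigma=n^{1/k},\qquad b=\lfloor k/2\rfloor,\qquad a=k-1-b,
\]
so that $0\le a\le b$ and $b\ge1$.

\paragraph{Road-Map.}
Section~\ref{sec:lists} computes the lists. Sections~\ref{sec:bunch} and~\ref{sec:bridge} turn any assignment of levels into a $(2k-1)$-spanner. Section~\ref{sec:derand} finds an assignment for which the spanner is sparse, and proves both theorems.

\section{Collecting the Nearest Vertices}\label{sec:lists}

\begin{definition}
Write $y\prec_v x$ if the pair $(d(v,y),y)$ is lexicographically smaller than $(d(v,x),x)$. The list $L_r(v)$ consists of the vertices $x$ that satisfy $d(v,x)\le r$ and have fewer than $q$ predecessors under $\prec_v$. It is sorted by $\prec_v$. Put $L(v)=L_b(v)$.
\end{definition}

Thus $L_r(v)$ is an initial segment of the order $\prec_v$. It starts with $v$ and has at most $q$ entries. We call it \emph{full} if it has exactly $q$. A list $L_r(v)$ that is not full contains every vertex within distance $r$ of $v$.

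\begin{observation}\label{obs:prefix}
If $w$ lies on a shortest $v$--$x$ path and $y\prec_w x$, then $y\prec_v x$.
\end{observation}
\begin{proof}
We have $d(v,y)\le d(v,w)+d(w,y)\le d(v,w)+d(w,x)=d(v,x)$. If $d(v,y)=d(v,x)$, then $d(w,y)=d(w,x)$, and so $y<x$.
\end{proof}

\begin{lemma}\label{lem:lists}
In $2\lceil\log_2 b\rceil\le 2\log_2k$ rounds, every vertex $v$ can learn $L(v)$ and, for each entry $x\ne v$, the distance $d(v,x)$ and a neighbor $\nxt(v,x)$ of $v$ on a shortest $v$--$x$ path.
\end{lemma}

Each vertex knows this information for $L_1(v)$ at the start. We pass from $L_r$ to $L_{2r}$ in two rounds. Once $r\ge b$, we discard the entries at distance more than $b$.

\paragraph{The doubling step.}
Assign each of the $q^2\le n$ pairs $(s,t)\in\{1,\dots,q\}^2$ to a different vertex, its \emph{helper}.
\begin{enumerate}
\item Every vertex sends helper $(s,t)$ the $s$-th and $t$-th entries of its list, with their distances.
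\item For every $v$, helper $(s,t)$ looks up the $s$-th entry $w$ of $L_r(v)$ and then the $t$-th entry $x$ of $L_r(w)$. It sends $v$ the triple $(w,\,x,\,d(v,w)+d(w,x))$.
\end{enumerate}
Entries that do not exist are skipped. Each ordered pair of vertices carries at most one message per round. The vertex $v$ takes the smallest number received with $x$ as its estimate of $d(v,x)$. It sorts the received vertices $x$ by estimate and then by identifier, and keeps the first $q$, or all of them if there are fewer.

\paragraph{Analysis.}
Let $x\in L_{2r}(v)$, and let $w$ be the vertex at distance $\min\{r,d(v,x)\}$ from $v$ on a shortest $v$--$x$ path. Then $w\in L_r(v)$, because $w=x$ or $w\prec_v x$. Also $x\in L_r(w)$, by Observation~\ref{obs:prefix}. So $v$ receives every $x\in L_{2r}(v)$ with its exact distance. Every estimate is at least the true distance and at most $2r$. Hence any other vertex is received only when $L_{2r}(v)$ is full, and it is sorted after all of $L_{2r}(v)$. Therefore $v$ keeps exactly $L_{2r}(v)$.

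For a new entry $x\notin L_r(v)$, take a triple $(w,x,d(v,x))$ that $v$ received. Here $w\neq v$ lies on a shortest $v$--$x$ path, so $v$ can set $\nxt(v,x)=\nxt(v,w)$. This proves Lemma~\ref{lem:lists}. \qed

\section{Handling the Unclustered Edges}\label{sec:bunch}

A \emph{hierarchy} $\cZ$ is a chain $V=Z_0\supseteq Z_1\supseteq\dots\supseteq Z_b$. The \emph{level} of a vertex $x$ is the largest $i$ with $x\in Z_i$. In this section and the next, $\cZ$ is an arbitrary hierarchy known to all vertices.

\begin{definition}
A vertex $y$ \emph{blocks} $x$ if $y$ has higher level than $x$ or $y\in Z_b$. A \emph{list} is any sequence $L$ of at most $q$ distinct vertices. Its \emph{bunch} is the set of entries that no earlier entry blocks. The list is \emph{unlucky} if it has $q$ entries and none is in $Z_b$. Let $\cost(L,\cZ)$ be $n$ if $L$ is unlucky, and the size of its bunch otherwise.
\end{definition}

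Let $B(v)$ be the bunch of $L(v)$. Let $p_i(v)$ be the first entry of $L(v)$ that lies in $Z_i$, if there is one. All earlier entries have level below $i$, so $p_i(v)\in B(v)$. We say that $v$ is \emph{$i$-clustered} if $p_i(v)$ exists and $d(v,p_i(v))\le i$.

\paragraph{The subgraph $H_1$.}
Every vertex $v$ keeps the edge $\{v,\nxt(v,x)\}$ for each $x\in B(v)\setminus\{v\}$. If $L(v)$ is unlucky, $v$ keeps all its other edges too. One round informs the other endpoints. The resulting subgraph $H_1$ satisfies
\begin{equation}\label{eq:size}
|E(H_1)|\le\sum_{v\in V}\cost(L(v),\cZ).
\end{equation}

\begin{claim}\label{cl:paths}
If $x\in B(v)$, then $d_{H_1}(v,x)=d(v,x)$.
\end{claim}
\begin{proof}
Use induction on $d(v,x)$. For $x\ne v$ let $w=\nxt(v,x)$. By Observation~\ref{obs:prefix}, every $y\prec_w x$ appears before $x$ in $L(v)$. So there are fewer than $q$ such vertices, and none of them blocks $x$. Hence $x\in B(w)$. Since $\{v,w\}$ is in $H_1$ and $d(w,x)=d(v,x)-1$, the claim follows.
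\end{proof}

\begin{lemma}\label{lem:dichotomy}
If $\{u,v\}\in E$ and $d_{H_1}(u,v)>2b-1$, then $u$ and $v$ are $i$-clustered for all $0\le i\le b$.
\end{lemma}
\begin{proof}
The edge is not in $H_1$, so neither $L(u)$ nor $L(v)$ is unlucky. Every vertex is $0$-clustered. Suppose that $u$ and $v$ are $i$-clustered for some $i<b$, and let $x=p_i(u)$. Then $d(v,x)\le i+1\le b$. We have $x\notin B(v)$, since otherwise Claim~\ref{cl:paths} gives $d_{H_1}(u,v)\le i+(i+1)\le 2b-1$. There are two cases.
\begin{itemize}
\item If $x\in L(v)$, an earlier entry blocks it. As $x\in Z_i$, that entry lies in $Z_{i+1}$.
\item If $x\notin L(v)$, then $L(v)$ is full and all its entries precede $x$. The list is not unlucky, so one of them lies in $Z_b\subseteq Z_{i+1}$.
\end{itemize}
In both cases $L(v)$ contains a vertex of $Z_{i+1}$ within distance $i+1$ of $v$. So $v$ is $(i+1)$-clustered, and by symmetry so is $u$.
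\end{proof}

\section{Handling the Clustered Edges}\label{sec:bridge}

An edge $\{u,v\}\in E$ is a \emph{connector} for the pair $(x,y)\in Z_a\times Z_b$ if $u$ is $a$-clustered with $p_a(u)=x$, and $v$ is $b$-clustered with $p_b(v)=y$. Let $H_2$ consist of one connector for each pair that has any. It has at most $|Z_a||Z_b|$ edges.

\begin{lemma}\label{lem:spanner}
Given the lists and the hierarchy, $H_2$ can be computed in four rounds, and $H=H_1\cup H_2$ is a $(2k-1)$-spanner of $G$.
\end{lemma}
\begin{proof}
The rounds are as follows. In each of them, every ordered pair of vertices carries at most one message.
\begin{enumerate}
\item Every $b$-clustered vertex $v$ sends $p_b(v)$ to its neighbors.
\item Every $a$-clustered vertex $u$, for each distinct $y$ that it received, picks one neighbor $v$ that sent $y$. It sends the triple $(p_a(u),u,v)$ to $y$.
\item Every $y$ keeps one triple $(x,u,v)$ for each $x$ that occurs, and returns it to $u$.
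\item The vertex $u$ adds $\{u,v\}$ to $H_2$ and informs $v$.
\end{enumerate}
For the stretch, consider an edge $\{u,v\}\in E$ with $d_{H_1}(u,v)>2b-1$. By Lemma~\ref{lem:dichotomy} it is a connector for $(x,y)=(p_a(u),p_b(v))$. So $H_2$ contains a connector $\{u',v'\}$ for the same pair. By Claim~\ref{cl:paths}, $H$ contains a walk through $u,x,u',v',y,v$ of length at most $a+a+1+b+b=2k-1$.
\end{proof}

\section{Derandomization of the Hierarchy}\label{sec:derand}

\subsection{A Short Table of Hierarchies}

In this section all hierarchies have the sizes
\[
|Z_i|=z_i:=\left\lceil\max\{n/\sigma^i,\ 2\sqrt n\ln n\}\right\rceil\qquad(0\le i\le b).
\]
Note that $z_0=n$, because $n\ge100$, and that $z_{i+1}\le z_i\le 2\sigma z_{i+1}$. For $i\le b$ we have $n/\sigma^i\ge\sqrt n$, and hence $z_i\le 3(n/\sigma^i)\ln n$. Since $a+b=k-1$,
\begin{equation}\label{eq:pairs}
|E(H_2)|\le z_az_b\le 9\,n^{1+1/k}\ln^2 n .
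\end{equation}
It remains to make the sum in \eqref{eq:size} small. In a \emph{random hierarchy}, each $Z_{i+1}$ is a uniformly random subset of $Z_i$ of size $z_{i+1}$.

\begin{lemma}\label{lem:expect}
For every list $L$, a random hierarchy satisfies $\E[\cost(L,\cZ)]\le 2k\sigma$.
\end{lemma}
\begin{proof}
The set $Z_b$ is a uniformly random $z_b$-subset of $V$, and $q\ge\sqrt n/2$. So $L$ is unlucky with probability at most $(1-z_b/n)^q\le 1/n$, which contributes at most $1$ to the expectation.

The bunch has at most one entry of level $b$. Fix $i<b$ and condition on $Z_i$. If the bunch has at least $t$ entries of level $i$, then the first $t$ entries of $L$ that lie in $Z_i$ all avoid $Z_{i+1}$. This has probability at most $(1-z_{i+1}/z_i)^t$. Summing over $t\ge1$, the expected number of bunch entries of level $i$ is at most $z_i/z_{i+1}\le2\sigma$. The total is at most $2+2\sigma b\le 2k\sigma$.
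\end{proof}

\begin{lemma}\label{lem:table}
There is a table of $n^2$ hierarchies, depending only on $n$ and $k$, over which every list has average cost at most $4k\sigma$.
\end{lemma}
\begin{proof}
Draw $n^2$ independent random hierarchies $\cZ_j$. Fix a list $L$ and put $X_j=\cost(L,\cZ_j)/n\in[0,1]$. Since $2^x\le1+x$ on $[0,1]$, Lemma~\ref{lem:expect} gives $\E[2^{X_j}]\le 1+2k\sigma/n\le 2^{3k\sigma/n}$. Apply Markov's inequality to $2^{\sum_jX_j}$. The average cost of $L$ exceeds $4k\sigma$ with probability
\[
\Pr\Big[\sum_j X_j>4k\sigma n\Big]\le 2^{3k\sigma n-4k\sigma n}\le 2^{-n}.
\]
There are at most $(n+1)^q<2^n$ lists, so some table works for all of them.
\end{proof}

Each vertex finds the lexicographically first such table by exhaustive search. All vertices then hold the same table without having communicated.

\subsection{Choosing a Hierarchy in the Congested Clique}

Call $\sum_v\cost(L(v),\cZ)$ the \emph{total cost} of $\cZ$.

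\begin{lemma}\label{lem:select}
Let $c$ be a fixed positive integer. Suppose that every $v$ knows $L(v)$, and that all vertices hold the same table of at most $n^c$ hierarchies. In $2c$ rounds they can agree on an entry whose total cost is at most the average total cost over the table.
\end{lemma}
\begin{proof}
Split the table into at most $n$ nonempty blocks of at most $n^{c-1}$ entries each. Every vertex $v$ sends vertex $j$ the sum of $\cost(L(v),\cZ)$ over the hierarchies in block $j$. Vertex $j$ adds these numbers and broadcasts the result. All numbers are integers bounded by $n^{c+1}$, so each fits in a message. Everyone now replaces the table by the first block of smallest average total cost, which does not increase the average. After $c$ such steps one entry is left.
\end{proof}

\begin{mdframed}
\textbf{The complete algorithm}
\begin{enumerate}
\item Compute the lists $L(v)$ by doubling (Lemma~\ref{lem:lists}).
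\item Choose a hierarchy from the table of Lemma~\ref{lem:table} (Lemma~\ref{lem:select} with $c=2$).
\item Each vertex keeps one edge towards each other member of its bunch, or all its edges if its list is unlucky. This is $H_1$.
\item Keep one connector for each pair in $Z_a\times Z_b$ that has one. This is $H_2$.
\end{enumerate}
\end{mdframed}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Step 1 takes at most $2\log_2k$ rounds and the other steps take $O(1)$. The output is a $(2k-1)$-spanner by Lemma~\ref{lem:spanner}. By \eqref{eq:size} and Lemmas~\ref{lem:table} and~\ref{lem:select},
\begin{equation}\label{eq:H1}
|E(H_1)|\le 4k\,n^{1+1/k}.
\end{equation}
Together with \eqref{eq:pairs}, this gives $O(n^{1+1/k}\log^2n)$ edges when $k\le\lceil\log_2n\rceil$. For larger $k$, run the algorithm with $\lceil\log_2 n\rceil$ in place of $k$. This gives smaller stretch and $O(n\log^2n)$ edges.
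\end{proof}

\subsection{Fewer Edges with Stretch $O(k)$}

By \eqref{eq:H1}, only the connectors have to be thinned out. We do so with Theorem~\ref{thm:main} itself.

\begin{proof}[Proof of Theorem~\ref{thm:second}]
Run the algorithm with $K=\max\{k,10\}$ in place of $k$. Pause when every $y\in Z_b$ has chosen its connectors, before it returns them. Now $a\ge K/2-1$, so $|Z_a|=O(n^{3/5})$.

Let $G'$ be the graph on $Z_a\supseteq Z_b$ in which distinct $x,y$ are adjacent if $(x,y)$ or $(y,x)$ has a connector. In one round each $y$ notifies the relevant vertices $x$, and then every vertex of $G'$ knows its edges. These vertices apply Theorem~\ref{thm:main} to $G'$ with parameter $2$. In $O(1)$ rounds they obtain a $3$-spanner $H'$ of $G'$ with $O(|Z_a|^{3/2}\log^2n)=O(n)$ edges. Resume the algorithm, but return the connector chosen for $(x,y)$ only if $\{x,y\}$ is an edge of $H'$. By \eqref{eq:H1}, the output $H$ has at most $4Kn^{1+1/K}+O(n)=O(kn^{1+1/k})$ edges. The number of rounds is $O(\log k)$.

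By Claim~\ref{cl:paths}, the endpoints of an edge of $H'$ are at distance at most $a+1+b=K$ in $H$. Consider an edge $\{u,v\}\in E$ with $d_{H_1}(u,v)>2b-1$. By Lemma~\ref{lem:dichotomy} it is a connector for $(x,y)=(p_a(u),p_b(v))$. The vertices $x$ and $y$ are equal or adjacent in $G'$, so $d_{H'}(x,y)\le3$. Hence $d_H(u,v)\le a+3K+b=4K-1=O(k)$.
\end{proof}

\appendix
\section{Polynomial Local Computation}\label{app:poly}

The search for the table is the only local step that takes more than polynomial time. It can be avoided with the following standard sampler, which combines pairwise independence with a walk on an expander.

\begin{fact}[{see \cite[Appendix C]{Gol11}}]\label{fact:hitter}
For every $m$ and all $\varepsilon,\delta\in(0,1/2]$, one can generate a set $A\subseteq\{0,1\}^m$ of size $O(\varepsilon^{-1}\log(1/\delta))$ from $O(m+\log(1/\delta))$ random bits, in time polynomial in $m$, $1/\varepsilon$ and $\log(1/\delta)$, such that $A$ meets any fixed set of density at least $\varepsilon$ with probability at least $1-\delta$.
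\end{fact}

\begin{lemma}\label{lem:explicit}
In time polynomial in $n$ and $k$ one can construct a table of $n^{O(1)}$ hierarchies with $|Z_i|=O(z_i)$, over which every list has average cost $O(k\sigma)$.
\end{lemma}
\begin{proof}
Let $F$ be the field with $N=2^m$ elements, where $n\le N<2n$. Label its elements $1,\dots,N$, so that $V\subseteq F$. Draw $A\subseteq F$ from Fact~\ref{fact:hitter} with $\varepsilon=q/N$ and $\delta=1/n$. Draw a uniformly random polynomial $f$ over $F$ of degree at most $4$; its values are uniform and $5$-wise independent. Put $Z_0=V$ and
\[
Z_i=V\cap\big(A\cup\{f(1),\dots,f(z_i)\}\big)\qquad(1\le i\le b).
\]
Then $|Z_i|=O(z_i)$. The table has one entry for each outcome of the $O(\log n)$ random bits.

Fix a list $x_1,x_2,\dots$. It is unlucky with probability at most $1/n$, and its bunch has at most one entry of level $b$. So it suffices to show that for each $i<b$, the expected number of bunch entries of level $i$ is $O(\sigma)$.

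Let $Y_t$ count the indices $s\le z_{i+1}$ with $f(s)\in\{x_1,\dots,x_{t-1}\}$. It is a sum of $4$-wise independent indicators and has mean $\mu_t=(t-1)z_{i+1}/N$. This remains true after conditioning on one value $f(s)$ with $s>z_{i+1}$. The fourth central moment of such a sum is at most $\mu_t+3\mu_t^2$. Hence, with or without the conditioning,
\[
\Pr[Y_t=0]\le\beta_t:=\min\{1,4/\mu_t^2\},\qquad\text{where }\beta_1=1\text{ and }\sum_t\beta_t=O(N/z_{i+1}).
\]
If $x_t$ is a bunch entry of level $i$, then $Y_t=0$. For $i=0$ this bounds the expected number by $O(N/z_1)=O(\sigma)$. For $i\ge1$ we must also have $x_t=f(s)$ for some $z_{i+1}<s\le z_i$. So the expected number is at most $(z_i/N)\sum_t\beta_t=O(z_i/z_{i+1})=O(\sigma)$.
\end{proof}

With Lemma~\ref{lem:explicit} in place of Lemma~\ref{lem:table}, the bounds \eqref{eq:pairs} and \eqref{eq:H1} change by constant factors, and Lemma~\ref{lem:select} still takes $O(1)$ rounds. Theorems~\ref{thm:main} and~\ref{thm:second} therefore hold with polynomial local computation.

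\end{document}
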